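\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Quantum Approximate Counting, Down to the Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2019, Aaronson and Rall showed that Grover iterations suffice to estimate the number $K$ of marked items among $N$, with relative error $\eps$ and failure probability $\delta$, in $O(\eps^{-1}\sqrt{N/K}\log(1/\delta))$ queries. Is that the true cost? For $K\le N/2$, we show that when $\eps,\delta\to0$ and $\ln(1/\delta)=o(\eps K)$, the optimal expected number of queries is
\[
\left(\tfrac12+o(1)\right)\eps^{-1}\sqrt{(N-K)/K}\,\ln(1/\delta).
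\]
Our algorithm needs no Quantum Fourier Transform (QFT), only Grover iterations and a few phase shifts, and it comes arbitrarily close to the constant $1/2$ with coherent depth independent of $\delta$. Without the phase shifts it achieves $2/3$. Once $\ln(1/\delta)$ is much larger than $\eps K$, the Aaronson--Rall bound has the wrong order. There we compute $K$ exactly, with $O(\sqrt{N(K+\log(1/\delta))})$ queries and $O(\log N)$ gates per query. A lower bound against all quantum algorithms matches the constant $1/2$, and matches the order for all $N$, $K\le N/2$, $\eps$ and $\delta$. The constant $1/2$ carries over to amplitude estimation.
\end{abstract}

\section{Introduction}

{\em Approximate counting} asks how many of $N$ items are marked, given an oracle that tests one item per query. If the answer is $K\ge1$, we want an estimate $\hat K$ with $|\hat K-K|<\eps K$, except with probability $\delta$. Call an algorithm that does this for every nonempty marked set an {\em $(\eps,\delta)$-counter}. Throughout, $0<\eps,\delta\le1/10$ and $L:=\ln(1/\delta)$.

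For constant $\delta$, the problem was solved by Brassard, H\o yer, Mosca, and Tapp \cite{bhmt} using the QFT, with a matching lower bound by Nayak and Wu \cite{nw}. Aaronson and Rall \cite{ar} removed the QFT. Their counter uses only Grover iterations, and with probability $1-\delta$ it makes
\begin{equation}\label{eq:ar}
O\left(\eps^{-1}\sqrt{N/K}\,L\right)
\end{equation}
queries. The questions at the end of their paper have since been answered: the one on nonadaptive iterations by Venkateswaran and O'Donnell \cite{vo}, and the one on limited depth by Erle and Koczor \cite{ek} and by Ambainis, Gily\'en, and Kokainis \cite{agk}.

Two questions about (\ref{eq:ar}) itself remain. What constant does it hide, and must a QFT-free algorithm settle for a worse one? And on a finite list, is it really necessary to multiply $1/\eps$ by $L$?

We answer both. For $K\le N/2$, the optimal expected number of queries is
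\begin{equation}\label{eq:order}
\Theta\left(\min\left\{\eps^{-1}\sqrt{N/K}\,L,\ \ \sqrt{N(K+L)},\ \ N\right\}\right).
\end{equation}
So for $L\le\eps K$, only the constant in (\ref{eq:ar}) can be improved. We determine that constant: if $\eps,\delta\to0$ and $L=o(\eps K)$, the optimum is
\begin{equation}\label{eq:sharp}
\left(\tfrac12+o(1)\right)\eps^{-1}\sqrt{(N-K)/K}\,L.
\end{equation}
Both bounds are attained without a QFT. For (\ref{eq:sharp}), the only addition to Grover iterations is an occasional phase shift on the starting state. With no addition at all, we get $2/3$ in place of $1/2$.

Earlier constants are usually stated for additive error $\eta$ in the Grover angle $\theta=\arcsin\sqrt{K/N}$. Relative error $\eps$ corresponds to $\eta\approx(\eps/2)\tan\theta$, so our two algorithms use about $L/(4\eta)$ and $L/(3\eta)$ iterations. Among QFT-free algorithms, Grinko et al.\ \cite{grinko} and Fukuzawa et al.\ \cite{fhiz} greatly reduced the constants of \cite{ar}. The smallest proved constants we know of are those of Roux and Zastawniak \cite{rz}, whose coefficient of $L/\eta$ is about $55.7$ in the worst case and, by a computer-assisted estimate, roughly $10$ in expectation. Rall and Fuller \cite{rf} reported good numerical constants using quantum signal processing.

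With the QFT, the upper bound $L/(4\eta)$ was already known. Berry et al.\ \cite{berry} obtain it by phase estimation with a Kaiser window; see \cite{ih,kb} for optimal windows. That method makes all of its queries in one coherent run of controlled Grover iterations. Ours needs no controlled iterations, and for any fixed slack in the constant its runs are shorter by a factor of order $L$. In exchange, our constant bounds the {\em expected} cost. With probability $1-\delta$ we retain (\ref{eq:ar}). Our constants are also asymptotic, and we do not estimate the lower-order terms numerically.

The query count $\sqrt{N(K+L)}$ can also be reached by finding the marked items one at a time and crossing them off \cite{bcwz,gw}. Without a quantum memory, doing so directly costs on the order of $K\log N$ gates per query. Van Apeldoorn, Gribling, and Nieuwboer \cite{agn} reduced this to $O(\log^3K\log N)$ for $\delta=1/\mathrm{poly}(K)$. Our algorithm never stores a marked item and uses $O(\log N)$ gates per query for every $\delta$. For instance, it counts exactly with failure probability $2^{-K}$ using $O(\sqrt{NK})$ queries and $O(\sqrt{NK}\log N)$ gates.

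As for lower bounds, the dependence on $\delta$ was known up to constants for search \cite{bcwz} and for phase estimation \cite{mw}; see also \cite{hamoudi} for mean estimation. We know of no earlier lower bound that gives (\ref{eq:order}) or (\ref{eq:sharp}) for a finite list. Ours holds separately at each value of $K$.

Section \ref{sec:approx} proves the main upper bound, Section \ref{sec:exact} treats exact counting, and Section \ref{sec:lower} proves the lower bounds. Section \ref{sec:amp} turns to amplitude estimation, and Section \ref{sec:open} lists what remains open.

\subsection{Main Ideas}

Two coins whose biases differ by $x$ generally take about $x^{-2}L$ tosses to tell apart. If one of them never lands heads, $x^{-1}L$ tosses are enough. We arrange to be in the second situation. First we {\em guess} $K$, with accuracy finer than required but with only constant confidence. The cost of this does not depend on $\delta$. Then we spend nearly the whole budget {\em verifying} the guess. This division of labor goes back to Chernoff's sequential design of experiments \cite{chernoff}.

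To verify, we pad the list slightly, so that if the guess were exactly right then a chosen number of Grover iterations would have a certain outcome. (The same adjustment makes search exact in \cite{bhmt}.) If the guess is off by $\Delta$ times the tolerance, this outcome has probability about $\cos^2(x\Delta)$, where $x$ is proportional to the number of iterations. We then need a product of such functions that is tiny for $|\Delta|\ge1$. Evenly spaced values of $x$ give the constant $2/3$. The fixed-point search sequence of Yoder, Low, and Chuang \cite{ylc}, applied to long blocks of Grover iterations, replaces the cosine by a Chebyshev polynomial and gives $1/2$. Any such test is fooled by some very large errors, but those can be excluded cheaply beforehand.

For very small $\delta$ we use the fact that $K$ is an integer. Any pattern of bits on $\{0,\dots,M\}$ is matched exactly by a polynomial of degree $O(\sqrt{NM})$ that is bounded on $[0,N]$. This lets us read the binary digits of $K$ with no error, each at half the cost of the one before.

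The lower bound uses the polynomial method \cite{bbcmw}. The difficulty is that an acceptance probability is known to be small only at integers, and we must control it between them without losing a constant factor in the exponent. We do this by comparing it with a smoothed Green's function.

\section{Approximate Counting}\label{sec:approx}

Let $|\psi\rangle$ be the starting superposition, and let $p=\sin^2\theta$ be its weight on marked items. Let $U$ flip the sign of the marked items. The Grover iteration $G:=(2|\psi\rangle\langle\psi|-I)U$ costs one query, and rotates by $2\theta$ in the plane spanned by the marked and unmarked parts of $|\psi\rangle$. For odd $r$, measuring $G^{(r-1)/2}|\psi\rangle$ thus gives a marked item with probability $\sin^2(r\theta)$.

A {\em phase shift} is $Z(\phi):=e^{i\phi|\psi\rangle\langle\psi|}$. To {\em pad by $s\in(0,1]$} is to move weight $1-s$ of $|\psi\rangle$ onto unmarked dummy items, which replaces $p$ by $sp$. As in \cite[Section 3]{ar}, this takes one rotated qubit. Neither operation costs a query. A {\em run} lasts from a state preparation to a measurement, and its {\em length} is its number of queries. Constants in $O(\cdot)$ are absolute, while those in $O_\gamma(\cdot)$ may depend on $\gamma$.

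\begin{theorem}\label{thm:main}
Fix $\gamma>0$ and let $c=1/2$. For all $N,\eps,\delta$, there is an $(\eps,\delta)$-counter on $O(\log N)$ qubits whose expected number of queries is at most
\[
\left(c\sqrt{1-K/N}+\gamma\right)\sqrt{\frac NK}\,\frac L\eps\;+\;O_\gamma\left(\sqrt{\frac NK}\left(\frac1\eps+L\right)\right).
\]
Each run consists of Grover iterations and $O_\gamma(1)$ phase shifts. With probability at least $1-\delta$, the estimate is accurate, the number of queries is $O(\eps^{-1}\sqrt{N/K}\,L)$, and every run has length $O_\gamma(\eps^{-1}\sqrt{N/K})$. With $c=2/3$, the same holds with no phase shifts.
\end{theorem}

\begin{proof}
We may take $\gamma\le1/10$, and it is enough to prove the bound with $O(\gamma)$ in place of $\gamma$. Pad by $1-\gamma^2$ once and for all, so that $p=(1-\gamma^2)K/N$. We estimate $p$.

We use the algorithm of \cite[Theorems 1 and 3]{ar} as a subroutine. For an absolute constant $C$, and with probability at least $1-\delta'$, it estimates $p$ with relative error less than $\eps'$, makes at most $C\ln(1/\delta')/(\eps'\sqrt p)$ queries, and has no run longer than $C/(\eps'\sqrt p)$. (The last statement is the bound on $r_k$ and $r_t$ in their proof.) Given a number $p_0$, let $\Est(\eps',\delta')$ be this algorithm, aborted with output $p_0$ if it is about to exceed either limit with $p_0$ in place of $p$. Whenever $p_0\le p$, it is still accurate with probability at least $1-\delta'$.

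\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm: Guess and Verify}\\
\textbf{Inputs:} $\eps,\delta,\gamma$ and the oracle. Let $\sigma=\sigma(\gamma)$ be as in Lemma \ref{lem:verify}.\\
\textbf{Output:} An estimate of $p$.
\begin{enumerate}
\item Obtain $m$ from Lemma \ref{lem:rough}, and set $p_0:=1/(100m^2)$.
\item Let $\hat p$ be the point of $[p_0,1-\gamma^2]$ nearest to $\Est(\sigma\eps,\gamma)$.
\item Let $\tilde p:=\Est(\eps/(4\gamma),\delta/4)$. If $|\hat p-\tilde p|>\eps\tilde p/(2\gamma)$, go to step 5.
\item Apply the test of Lemma \ref{lem:verify} to $\hat p$. If it accepts, return $\hat p$.
\item Return $\Est(\eps,\delta/4)$.
\end{enumerate}}}
\medskip

Steps 2--4 are used only if $\eps$ and $\delta$ are both below thresholds that depend on $\gamma$. Otherwise we skip them. In that case $L/\eps=O_\gamma(1/\eps+L)$, and the theorem follows from Lemma \ref{lem:rough} and the guarantee for $\Est$. So assume that $\eps$ and $\delta$ are small, and write
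\[
\Delta:=\frac{\hat p-p}{\eps p}.
\]
The guess $\hat p$ is accurate exactly when $|\Delta|<1$.

\medskip\noindent\textit{Correctness.} Except with probability $\delta/4$, step 1 gives $p/400<p_0<p$. Suppose it does. Then $\tilde p$ is accurate except with probability $\delta/4$. If $\tilde p$ is accurate and we reach step 4, then
\[
|\hat p-p|\le\frac{\eps}{2\gamma}\left(1+\frac\eps{4\gamma}\right)p+\frac{\eps}{4\gamma}\,p\le\frac{\eps p}\gamma .
\]
So $|\Delta|\le1/\gamma$, and by Lemma \ref{lem:verify}(iii) an inaccurate guess is accepted with probability at most $\delta/4$. Step 5 errs with probability at most $\delta/4$. These four probabilities sum to $\delta$.

\medskip\noindent\textit{Query complexity.} Let $B:=L/(\eps\sqrt{p_0})$. Whatever the measurement outcomes, step 1 costs $O(\eps B)$, step 2 costs $O_\gamma(B/L)$, and step 3 costs $O(\gamma B)$. Together this is $O(\gamma B)$. Steps 4 and 5 cost $O(B)$, since $\hat p\ge p_0$. Every run has length $O_\gamma(1/(\eps\sqrt{p_0}))$. As $p_0>p/400$ on the event considered above, this proves the high-probability claims.

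For the expectation, call an execution {\em typical} if $p_0\le p$, $|\Delta|\le\sigma$, $\tilde p$ is accurate, and the test accepts. The first three conditions imply that step 3 does not jump, because
\[
|\hat p-\tilde p|\le\left(1+\frac1{4\gamma}\right)\eps p\le\frac{0.35\,\eps p}{\gamma}\le\frac{\eps\tilde p}{2\gamma}.
\]
Hence, conditioned on any value $p_0\le p$, the execution is atypical with probability at most $\gamma+\delta/4+\gamma\le3\gamma$. The event $p_0>p$ has probability at most $\gamma$, and on it $B\le L/(\eps\sqrt p)$.

In a typical execution, step 5 is not reached. Also $\hat p$ is within a factor $1\pm\eps$ of $p\le1-\gamma^2$, so step 4 costs at most $(c+O(\gamma))\eps^{-1}L\cot\theta$. Lemma \ref{lem:rough} gives $\E B=O(L/(\eps\sqrt p))$. The expected total is therefore at most
\[
\left(c\sqrt{1-p}+O(\gamma)\right)\frac{L}{\eps\sqrt p}.
\]
Substituting $p=(1-\gamma^2)K/N$ and $\sqrt{1-p}\le\sqrt{1-K/N}+\gamma$ finishes the proof.
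\end{proof}

The first lemma is a version of the random-length search of Boyer et al.\ \cite{bbht}. Unlike step 1 of \cite{ar}, it comes with bounds on expectations.

\begin{lemma}\label{lem:rough}
There is a procedure, using only Grover iterations, that goes through stages $1,2,4,\dots$ and outputs the stage $m$ at which it stops. It completes any stage $j$ within $O(jL)$ queries in total. With probability at least $1-\delta/4$ we have $1/(10\sqrt p)<m<2/\sqrt p$. Moreover $\E[m]=O(1/\sqrt p)$ and $\E[1/m]=O(\sqrt p)$.
\end{lemma}

\begin{proof}
Pad by $1/2$. The new angle $\vartheta$ satisfies $\sin^22\vartheta=p(2-p)\ge p$. At stage $j$, make $n:=8\lceil8L\rceil$ runs, each with $r$ drawn uniformly from $\{1,3,\dots,2j-1\}$. Stop if at least $n/8$ of them yield a marked item. Each does so with probability
\[
h_j=\frac1j\sum_{i=0}^{j-1}\sin^2((2i+1)\vartheta)=\frac12-\frac{\sin4j\vartheta}{4j\sin2\vartheta}.
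\]
If $j\ge1/\sqrt p$ then $h_j\ge1/4$, so by Hoeffding's inequality stage $j$ fails to stop with probability at most $e^{-n/32}\le\delta^2$. This gives $\Pr[m\ge2/\sqrt p]\le\delta^2$ and $\E[m]\le(2/\sqrt p)\sum_{i\ge0}(2\delta^2)^i$.

For every $j$ we have $h_j\le4j^2\sin^2\vartheta=2j^2p$. So stage $j$ stops with probability at most $\binom n{n/8}h_j^{n/8}\le(44j^2p)^{n/8}$. Summed over the stages $j\le1/(10\sqrt p)$, this is at most $2(0.44)^{8L}\le2\delta^6$, and $\delta^2+2\delta^6\le\delta/4$. Over the same stages, $\E[1/m]\le10\sqrt p+\sum_j44jp=O(\sqrt p)$.
\end{proof}

The next lemma is where the constants $1/2$ and $2/3$ come from.

\begin{lemma}[Verification Lemma]\label{lem:verify}
Fix $0<\gamma\le1/10$. Let $c=1/2$ if phase shifts are allowed, and $c=2/3$ if not. There is a $\sigma=\sigma(\gamma)\in(0,1]$ such that the following holds once $\eps$ and $\delta$ are small enough in terms of $\gamma$. For each guess $\hat p=\sin^2\hat\theta\in(0,1-\gamma^2]$ there is a test such that, with $\Delta:=(\hat p-p)/(\eps p)$:
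\begin{enumerate}
\item[(i)] it makes at most $(c+2\gamma)\eps^{-1}L\cot\hat\theta$ queries, in runs that each have length $O_\gamma(\eps^{-1}\cot\hat\theta)$ and $O_\gamma(1)$ phase shifts;
\item[(ii)] if $|\Delta|\le\sigma$, it accepts with probability at least $1-\gamma$;
\item[(iii)] if $1\le|\Delta|\le1/\gamma$, it accepts with probability at most $\delta/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $o(1)$ tends to $0$ with $\eps$, uniformly in $\hat p$ and in $|\Delta|\le1/\gamma$. Let $\eta:=(\eps/2)\tan\hat\theta$. Since $\cos\hat\theta\ge\gamma$, we have $\eta=o(1)\cdot\sin\hat\theta$.

\medskip\noindent\textit{Tuning.} Fix a constant $x>0$ and a parity. Let $r$ be the integer of that parity nearest to $x/\eta$, so that $r\eta=x+o(1)$. Round $\hat\theta$ down to a multiple $\hat\theta'$ of $\pi/r$. This changes it by $o(1)\cdot\sin\hat\theta$. Now pad by $s:=\sin^2\hat\theta'/\hat p=1-o(1)$. The true angle becomes $\theta'$, where $\sin^2\theta'=sp$, and so
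\[
\sin^2\hat\theta'/\sin^2\theta'=1+\eps\Delta.
\]
Every $\varphi$ between $\theta'$ and $\hat\theta'$ has $\sin^2\varphi=(1+o(1))\hat p$. Because $1-\hat p\ge\gamma^2$, it also has $\tan\varphi=(1+o(1))\tan\hat\theta$. The mean value theorem for $\ln\sin^2$ gives, for one such $\varphi$,
\[
\hat\theta'-\theta'=\tfrac12\tan\varphi\cdot\ln(1+\eps\Delta)=(1+o(1))\,\eta\Delta.
\]
Since $r\hat\theta'$ is a multiple of $\pi$, we conclude that
\begin{equation}\label{eq:tune}
r\theta'\equiv-x\Delta+o(1)\pmod\pi .
\end{equation}

\medskip\noindent\textit{Probes.} A {\em probe} with weight $x$ and profile $f$ is a run of length $(x+o(1))\eps^{-1}\cot\hat\theta$ that passes with probability $f(\Delta)+o(1)$, where $f$ is continuous and $f(0)=1$. We will find a list of $J$ probes, whose weights and profiles depend only on $\gamma$, with total weight $X$ and with
\begin{equation}\label{eq:list}
\prod_{j=1}^Jf_j(\Delta)<e^{-X/(c+\gamma)}\qquad\text{for all }1\le|\Delta|\le1/\gamma .
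\end{equation}

\medskip\noindent\textit{The list with phase shifts.} Let $T_\ell$ be the Chebyshev polynomial of degree $\ell$. Yoder, Low, and Chuang \cite{ylc} give, for each odd $\ell$ and $0<w<\pi/2$, explicit angles $\phi_1,\dots,\phi_{\ell-1}$ such that
\begin{equation}\label{eq:ylc}
\left|\langle\psi|\,VZ(\phi_{\ell-1})V^\dagger\cdots V^\dagger Z(\phi_1)V\,|\psi\rangle\right|^2=\frac{T_\ell\big(|\langle\psi|V|\psi\rangle|\sec w\big)^2}{T_\ell(\sec w)^2}
\end{equation}
for every unitary $V$ on a plane containing $|\psi\rangle$. Here $V$ and $V^\dagger$ alternate, and occur $\ell$ times in all. (This is their formula for the failure probability of fixed-point search, with initial state $V|\psi\rangle$ and with target orthogonal to $|\psi\rangle$.)

Take $w:=\gamma$, and let $\ell$ be the least odd integer with $\ell\ge\gamma^{-2}$. Tune with $x=w$ and $r$ even, and let $V:=G^{r/2}$. Then $\langle\psi|V|\psi\rangle=\cos r\theta'$. Since $V^\dagger=Z(\pi)VZ(\pi)$, the circuit in (\ref{eq:ylc}) consists of $\ell$ blocks of $r/2$ Grover iterations, separated by phase shifts. Say that it passes if the final state is measured to be $|\psi\rangle$. By (\ref{eq:tune}), this is a probe with weight $X=\ell w\ge1/\gamma$ and profile
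\[
f(\Delta)=T_\ell(\cos(w\Delta)\sec w)^2/T_\ell(\sec w)^2 .
\]
If $1\le|\Delta|\le1/\gamma$, then $w\le|w\Delta|\le1$, so the numerator is at most $1$. Using $\sec w\ge\cosh w$, we get $f(\Delta)\le\cosh^{-2}(\ell w)\le4e^{-2X}$. Finally,
\[
2X-\frac X{1/2+\gamma}=\frac{4\gamma X}{1+2\gamma}>\ln4 .
\]
So this one probe satisfies (\ref{eq:list}).

\medskip\noindent\textit{The list without phase shifts.} Tune with $r$ odd, measure $G^{(r-1)/2}|\psi\rangle$, and pass if the item is unmarked. By (\ref{eq:tune}), this is a probe with weight $x$ and profile $\cos^2(x\Delta)$. Use the weights $x_j:=1.513\,j/J$ for $j=1,\dots,J$, so that $X=1.513(J+1)/2$. We verify below that
\begin{equation}\label{eq:int}
\frac1y\int_0^y-\ln\cos^2v\,dv\ge1.135\qquad\text{for all }y\ge1.513 .
\end{equation}
Truncating the integrand at a large height removes an arbitrarily small integral from each period. So we can truncate it and keep (\ref{eq:int}) with $1.1349$ in place of $1.135$. The truncated integrand is Lipschitz, so its Riemann sums converge uniformly for $y=1.513|\Delta|$ in a bounded range. Hence for large $J$ and all $1\le|\Delta|\le1/\gamma$,
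\[
\sum_{j=1}^J-\ln\cos^2(x_j\Delta)\ge1.1348\,J>1.13475\,(J+1)=\tfrac32X .
\]
This gives (\ref{eq:list}).

To prove (\ref{eq:int}), put $\kappa:=1.135$ and $F(y):=\int_0^y(-\ln\cos^2v-\kappa)\,dv$. We need $F\ge0$ on $[1.513,\infty)$. From $\int_0^{\pi/2}-\ln\cos^2v\,dv=\pi\ln2$ we get $F(\pi/2)>0.39$ and $F(\pi)>0.78$. Also $F(y+\pi)=F(y)+F(\pi)$. On $[0,\pi]$, the function $F$ decreases until some $v_0$, increases until $\pi-v_0$, and then decreases. The inequality $-\ln\cos^2v\ge v^2+v^4/6$ on $[0,\pi/2)$ shows that $v_0<1$, and that
\[
-F(v_0)\le\kappa\int_0^1\left(1-\tfrac67\left(v^2+\tfrac16v^4\right)\right)dv=\tfrac{24}{35}\kappa<0.78 .
\]
So $F>0$ on $[\pi,\infty)$, and on $[1.513,\pi]$ it remains only to check the left endpoint. We have $\pi/2-1.513<0.058$, and $\sin v\ge0.999v$ for $0\le v\le0.058$. Thus
\[
F(\pi/2)-F(1.513)\le\int_0^{0.058}(-2\ln v+0.003-\kappa)\,dv<0.381,
\]
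and $F(1.513)>0$.

\medskip\noindent\textit{The test.} By (\ref{eq:list}) and compactness, there is a $\beta=\beta(\gamma)\in(0,1)$ with
\[
\beta^{-\beta J}\prod_j(f_j(\Delta)+2\beta)\le e^{-X/(c+\gamma)}\qquad\text{for all }1\le|\Delta|\le1/\gamma .
\]
Run the whole list $t:=\lceil(c+\gamma)\ln(4/\delta)/X\rceil$ times. Accept if the number $Y$ of failed probes is at most $\beta tJ$.

The cost is $t(X+o(1))\eps^{-1}\cot\hat\theta$, which gives (i) for small $\eps$ and $\delta$. For (ii), choose $\sigma$ so that every $f_j$ is at least $1-\beta\gamma/2$ on $[-\sigma,\sigma]$. Then $\E Y\le\beta\gamma tJ$ for small $\eps$, and Markov's inequality applies. For (iii), take $\eps$ so small that each probe passes with probability at most $f_j(\Delta)+\beta$. By independence,
\[
\Pr[Y\le\beta tJ]\le\beta^{-\beta tJ}\,\E\big[\beta^Y\big]\le\Big(\beta^{-\beta J}\prod_j(f_j(\Delta)+2\beta)\Big)^t\le\frac\delta4 .\qedhere
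\]
\end{proof}

\section{Exact Counting}\label{sec:exact}

We now turn to the range $L>\eps K$. Here we allow arbitrary one- and two-qubit gates, and we do not charge for the classical computation of their angles. We may assume that $N$ is a power of two. We use the following form of quantum signal processing \cite{lc,gslw}. If $P$ is an even real polynomial of degree $d$ with $|P|\le1$ on $[-1,1]$, then some QFT-free circuit with $O(d)$ queries, $O(d\log N)$ gates, and $O(\log N)$ qubits accepts with probability exactly $P(\sqrt{K/N})^2$.

\begin{theorem}\label{thm:exact}
There is a QFT-free algorithm that uses $O(\log N)$ qubits and $O(\log N)$ gates per query, and that with probability at least $1-\delta$ outputs $K$ exactly after $O(\min\{\sqrt{N(K+L)},N\})$ queries. The same bound holds for the expected number of queries. Under a promise that $K\le M$, it outputs $K$ with certainty after $O(\sqrt{NM})$ queries.
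\end{theorem}

\begin{proof}
Under the promise, step 1 below is skipped.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm: Counting Digit by Digit}\\
\textbf{Inputs:} $\delta$ and the oracle.\\
\textbf{Output:} The number $K$.
\begin{enumerate}
\item Run Lemma \ref{lem:rough} with $p=K/N$, but abandon it rather than begin a stage above $\sqrt{N/L}$. Set $M:=\min\{N,\lceil4N/m^2\rceil\}$ if it stops, and $M:=\min\{N,\lceil4L\rceil\}$ otherwise.
\item Set $\rho:=0$. For $j=0,1,\dots,\lfloor\log_2M\rfloor$:
\begin{enumerate}
\item Use Lemma \ref{lem:interp} to find $P_j$ with $P_j(k)=k\bmod2$ for $k=0,\dots,\lfloor M/2^j\rfloor$, and with $|P_j|\le1$ on $[-1,\lceil N/2^j\rceil]$.
\item Run the circuit for $a\mapsto P_j((Na^2-\rho)/2^j)$. If it accepts, add $2^j$ to $\rho$.
\end{enumerate}
\item Return $\rho$.
\end{enumerate}}}
\medskip

\noindent\textit{Correctness.} Let $m$ be the stage at which Lemma \ref{lem:rough} would stop if never abandoned. In both cases of step 1, $M=\min\{N,\lceil4\max\{N/m^2,L\}\rceil\}$. With probability at least $1-\delta$ we have $K<4N/m^2<400K$, and then $K\le M=O(K+L)$.

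In round $j$ we have $0\le\rho<2^j$, so the polynomial in step 2(b) is even and bounded by $1$ on $[-1,1]$. Suppose that $K\le M$ and $\rho=K\bmod2^j$. Then $(K-\rho)/2^j$ is one of the interpolation points. So the circuit accepts with probability $1$ or $0$, according to the $j$th binary digit of $K$. By induction the output is $K$.

\medskip\noindent\textit{Query complexity.} Step 1 is empty if $L>N$, and otherwise costs $O(\sqrt{NL})$. Round $j$ costs $O(\sqrt{NM}/2^j)$, so step 2 costs $O(\sqrt{NM})$. Finally, $M\le N$ always, and $\E\sqrt M=O(\sqrt N\,\E[1/m]+\sqrt L)=O(\sqrt{K+L})$.
\end{proof}

Interleaving the algorithms of Theorems \ref{thm:main} and \ref{thm:exact}, each with failure probability $\delta/2$, and returning the first answer gives the upper bound in (\ref{eq:order}) with no knowledge of $K$.

The lemma below places zeros at nearby integers and damps the rest with Chebyshev polynomials, a technique due to Kahn, Linial, and Samorodnitsky \cite{kls}. We need it in a form that is both exact and bounded between the integers.

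\begin{lemma}[Interpolation Lemma]\label{lem:interp}
For integers $1\le M\le N$ and bits $b_0,\dots,b_M$, there is a real polynomial $P$ of degree $O(\sqrt{NM})$ with $P(k)=b_k$ for $k=0,\dots,M$ and $|P|\le1$ on $[-1,N]$.
\end{lemma}

\begin{proof}
Let $D:=N/M$. We first build a polynomial $R$ of degree $O(\sqrt D)$ with
\[
R(0)=1,\qquad 0\le R(t)\le\frac1{1+t^2}\quad\text{on }[-2,D].
\]
Let $T$ be the Chebyshev polynomial $T_n$ rescaled to $[-2,D]$. At the imaginary unit, $|T(i)|\ge\sinh n\tau$, where
\[
\cosh\tau=\frac{|i+2|+|i-D|}{D+2}\ge1+\frac{\sqrt5-2}{D+2}.
\]
So some $n=O(\sqrt D)$ gives $|T(i)|\ge7$. Put $A:=(T-T(0))/2$ and $\zeta:=A(i)$, so that $|\zeta|\ge3$. Then $B:=1-(1-A/\zeta)(1-A/\bar\zeta)$ is a real polynomial with $B(0)=0$ and $B(\pm i)=1$. On $[-2,D]$ we have $|B|\le2/3+1/9<1$. Hence $R:=(1-B^2)/(1+t^2)$ is a polynomial with the required properties.

Next define
\[
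W(z):=\prod_{j=1}^M\left(1-\frac{z^2}{j^2}\right),\qquad\Lambda(z):=W(z)\,R(z/M)^{18M}.
\]
Then $\Lambda$ has degree $O(\sqrt{NM})$, equals $1$ at $0$, and vanishes at $\pm1,\dots,\pm M$. We claim that $|\Lambda(z)|\le\min\{1,1/|z|\}$ on $[-2M,N]$. Write $t:=|z|/M$.

If $t\le1/2$, use Euler's product for the sine. Its factors with $j>M$ multiply to at least $e^{-2z^2/M}$, so $|W(z)|\le|\sin(\pi z)/(\pi z)|\,e^{2Mt^2}$. The claim follows, since $(1+t^2)^{-18M}\le e^{-9Mt^2}$.

If $t>1/2$, each factor of $W$ is at most $4z^2/j^2$ in absolute value. So $|W(z)|\le(2et)^{2M}$, by $M!\ge(M/e)^M$. Also $\max\{1,|z|\}\le(2et)^M$. Since $2t\le1+t^2$ and $e<(5/4)^5\le(1+t^2)^5$, we get $\max\{1,|z|\}\,|W(z)|\le(1+t^2)^{18M}$, which again gives the claim.

Now let $H(z):=\sum_kb_k\Lambda(z-k)^2$. Then $H(k)=b_k$, and on $[-1,N]$ we have $0\le H\le2+\pi^2/3<6$. Since $\sin(\pi/22)<1/6$, we can take
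\[
P:=-T_{11}\big(\sin(\pi/22)\,H\big)=\sin\big(11\arcsin(\sin(\pi/22)\,H)\big).
\]
This is bounded by $1$ on $[-1,N]$, and agrees with $H$ wherever $H\in\{0,1\}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section the algorithm is unrestricted. It may use QFTs, controlled queries, and any amount of space and depth.

\begin{theorem}\label{thm:lower}
Let $1\le K\le N/2$. Suppose an $(\eps,\delta)$-counter makes at most $Q$ queries in expectation on every marked set of size $K$. Then
\[
Q=\Omega\left(\min\left\{\eps^{-1}\sqrt{N/K}\,L,\ \sqrt{N(K+L)},\ N\right\}\right).
\]
If moreover $\eps,\delta\to0$ and $L=o(\eps K)$, then $Q\ge(\frac12-o(1))\,\eps^{-1}\sqrt{(N-K)/K}\,L$.
\end{theorem}

\begin{proof}
Fix $0<\gamma\le1/10$, and suppose that $\delta\le\gamma^2/8$.

\medskip\noindent\textit{The polynomial.} Let $q:=\lfloor(1+\gamma)Q\rfloor$, and run the counter on a uniformly random set of size $K$. By Markov's inequality, it halts within $q$ queries with an accurate answer with probability at least $\gamma/(1+\gamma)-\delta\ge\gamma/2$. Cut $[(1-\eps)K,(1+\eps)K]$ into $\lceil1/\gamma\rceil$ equal pieces. One piece $[y_1,y_2]$ receives at least $\gamma^2/4$ of this probability.

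Let $P(k)$ be the probability, on a random set of size $k$, of halting within $q$ queries with an answer in $[y_1,y_2]$. By \cite{bbcmw}, $P$ is a polynomial of degree at most $d:=2q$. Put
\[
b_-:=\frac{y_1}{1+\eps},\qquad b_+:=\frac{y_2}{1-\eps},\qquad h:=\frac{b_+-b_-}2 .
\]
Then $b_-\le K\le b_+\le\frac{11}9K$. For $k\le b_-$ or $k\ge b_+$, an answer in $[y_1,y_2]$ is wrong. Therefore
\[
P(K)\ge\gamma^2/4,\qquad 0\le P(k)\le\delta\quad\text{for all integers }k\in[1,b_-]\cup[b_+,N].
\]
In particular $P$ is not constant, so $q\ge1$. From $y_2-y_1\le2\gamma\eps K$ and $y_2\le(1+\eps)K$ we get
\[
h=\frac{(y_2-y_1)+\eps(y_1+y_2)}{2(1-\eps^2)}\le\frac{1+\gamma+\eps}{1-\eps^2}\,\eps K\le\frac K8 .
\]

\medskip\noindent\textit{The constant.} Suppose $K\ge10$, and take $\Phi$ and $\lambda$ from Lemma \ref{lem:green}(a). By Lemma \ref{lem:growth}, either $d>1/(10\lambda)$ or $\gamma^2/4\le2\delta e^{d\Phi(K)}$. Thus
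\begin{equation}\label{eq:low}
Q\ge\min\left\{\Omega\big(\sqrt{\gamma NK}\big),\ \ \frac{L-\ln(8/\gamma^2)}{(2+O(\gamma+\eps+1/K))\,\eps}\sqrt{\frac{N-K}K}\right\}.
\end{equation}
If $\eps,\delta\to0$ and $L=o(\eps K)$, then $K\to\infty$ and the second term is $o(\sqrt{NK})$. So it is eventually the smaller one. As $\gamma$ was arbitrary, the second claim follows.

\medskip\noindent\textit{The order.} Take $\gamma=1/10$. We may assume $L\ge20$, by taking the median of a constant number of repetitions. If $K\ge L$, the first claim follows from (\ref{eq:low}). So let $K<L$.

If $K>N/10$, then either $K\ge10$ and (\ref{eq:low}) gives $Q=\Omega(N)$, or $N<100$ and $q\ge1$ suffices. Otherwise $K\le M:=\min\{L,N/10\}$, so $|P|\le\delta$ at the integers of $[2M,N]$. Lemmas \ref{lem:growth} and \ref{lem:green}(b) then give
\[
d=\Omega\left(\min\left\{\sqrt{NM},\,L\sqrt{N/M}\right\}\right)=\Omega\left(\min\left\{\sqrt{NL},N\right\}\right).\qedhere
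\]
\end{proof}

For $\delta$ below an absolute constant, the same proof works if $Q$ bounds the number of queries with probability $1-\delta$, as in \cite{ar}.

The following is a version of the Bernstein--Walsh inequality that assumes a bound only at integers. The usual tool for that purpose is the Coppersmith--Rivlin inequality \cite{cr}, as used in \cite{bcwz}, but on an interval of length $K$ it would lose a factor $e^{O(d^2/K)}$.

\begin{lemma}[Growth Lemma]\label{lem:growth}
Let $E\subset\mathbb R$ be a finite union of compact intervals, each containing an integer. Call $\Phi:\mathbb C\to[0,\infty)$ a {\em $\lambda$-potential} for $E$ if it is $\lambda$-Lipschitz, is harmonic off $E$, and is at least $\ln|z|-O(1)$ near infinity. Suppose $P$ has degree at most $d$, where $1\le d\le1/(10\lambda)$, and $|P|\le\delta$ on $E\cap\mathbb Z$. Then for any such $\Phi$,
\[
|P(z)|\le2\delta e^{d\Phi(z)}\qquad\text{for all }z\in\mathbb C.
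\]
\end{lemma}

\begin{proof}
Let $A$ be the maximum of $|P|e^{-d\Phi}$ on $E$, attained at $x_0$. The function $\ln|P|-d\Phi$ is subharmonic off $E$ and bounded above near infinity. By the maximum principle, $|P|\le Ae^{d\Phi}$ everywhere.

Suppose $|x-x_0|\le1$. On the circle of radius $1/(d\lambda)$ about $x$ we have $\Phi\le\Phi(x_0)+\lambda+1/d$, and so $|P|\le e^{1+d\lambda}|P(x_0)|$. Cauchy's estimate gives
\[
|P'(x)|\le d\lambda e^{1+d\lambda}|P(x_0)|\le|P(x_0)|/2.
\]
Some integer $k\in E$ lies within distance $1$ of $x_0$. Hence $\delta\ge|P(k)|\ge|P(x_0)|/2\ge A/2$.
\end{proof}

The Green's function of $E$ has all the properties of a potential except that its gradient blows up at the endpoints. We repair this by averaging over the endpoints.

\begin{lemma}\label{lem:green}
Let $K$ and $M$ be real.
\begin{enumerate}
\item[(a)] Suppose $0<\gamma\le1/10$, $10\le K\le N/2$, $b_-\le K\le b_+$, and $0<h:=(b_+-b_-)/2\le K/8$. Then $[1,b_-]\cup[b_+,N]$ has a $\lambda$-potential $\Phi$ with
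\[
\lambda=O\left(\frac1{\sqrt{\gamma NK}}\right),\qquad\Phi(K)\le\left(1+O\left(\gamma+\frac{h+1}K\right)\right)\frac h{\sqrt{K(N-K)}} .
\]
\item[(b)] Suppose $1\le K\le M\le N/10$. Then $[2M,N]$ has a $\lambda$-potential $\Phi$ with $\lambda=O(1/\sqrt{NM})$ and $\Phi(K)=O(\sqrt{M/N})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the standard facts (see \cite{widom}). The Green's function $g$ of $[e_1,e_2]\cup[e_3,e_4]$ is continuous on $\mathbb C$, zero on the set, positive and harmonic off it, and $\ln|z|+O(1)$ at infinity. It increases when the set shrinks. For some $\xi\in(e_2,e_3)$, at which $g$ attains its maximum over the gap, we have off the set
\begin{equation}\label{eq:grad}
|\nabla g(z)|=|z-\xi|\prod_{i=1}^4|z-e_i|^{-1/2}.
\end{equation}
For one interval $[e_1,e_4]$, the formula is $|\nabla g(z)|=|z-e_1|^{-1/2}|z-e_4|^{-1/2}$.

\medskip\noindent\textit{Part (a).} For $0\le u\le\gamma$, let $g_u$ be the Green's function with endpoints
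\[
e_1=1+uK,\qquad e_2=b_--uh,\qquad e_3=b_++uh,\qquad e_4=N-uN .
\]
These move at speeds $(v_1,v_2,v_3,v_4)=(K,h,h,N)$. They satisfy $e_2-e_1\ge K/2$, $e_3-e_2\le3h$, and $e_4-e_3\ge N/4$. Put $\Phi:=\gamma^{-1}\int_0^\gamma g_u\,du$. This is continuous, nonnegative, harmonic off $[1,b_-]\cup[b_+,N]$, and at least $g_0$.

To bound its gradient, fix a nonreal $z$, and let $D:=\min\{|z-e_2|,|z-e_3|\}$. Since $|z-\xi|\le\max\{|z-e_2|,|z-e_3|\}\le D+3h$, formula (\ref{eq:grad}) gives
\[
|\nabla g_u(z)|\le\sqrt{\frac{1+3h/D}{|z-e_1|\,|z-e_4|}} .
\]
If $e_i$ is the endpoint nearest to $z$, then $|z-e_j|\ge|e_i-e_j|/2$ for all $j$. For $i=2$ or $3$, this makes the denominator at least $NK/32$. For $i=1$ or $4$, it makes $h/D=O(1)$ and the denominator at least $N|z-e_i|/8$. In every case,
\[
|\nabla g_u(z)|\le\frac{O(1)}{\sqrt{NK}}\left(1+\sum_{i=1}^4\sqrt{\frac{v_i}{|z-e_i|}}\right).
\]
Now $|z-e_i|\ge v_i|u-u_i|$ for a real $u_i$ that depends only on $z$. The average of $|u-u_i|^{-1/2}$ over $[0,\gamma]$ is at most $4/\sqrt\gamma$. So $|\nabla\Phi|=O(1/\sqrt{\gamma NK})$ off the real axis, and by continuity $\Phi$ is Lipschitz on $\mathbb C$ with this constant.

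To bound $\Phi(K)$, let $\mu$ be the minimum of $\sqrt{(x-e_1)(e_4-x)}$ over the gap $[e_2,e_3]$, and let $\bar e$ be the midpoint of the gap. If $\xi\le\bar e$, integrating (\ref{eq:grad}) from $e_2$ gives
\[
g_u(K)\le g_u(\xi)\le\frac1\mu\int_{e_2}^{\bar e}\frac{(\bar e-x)\,dx}{\sqrt{(x-e_2)(e_3-x)}}=\frac{e_3-e_2}{2\mu}\le\frac{(1+\gamma)h}\mu .
\]
If $\xi>\bar e$, integrating from $e_3$ gives the same bound. Throughout the gap, $x-e_1\ge K-1-\gamma K-3h$ and $e_4-x\ge N-K-\gamma N-3h$. These quantities are also at least $K/2$ and $N/4$ respectively. So $\sqrt{K(N-K)}/\mu\le1+O(\gamma+(h+1)/K)$, as required.

\medskip\noindent\textit{Part (b).} Let $\Phi$ be the average, over $0\le u\le1/10$, of the Green's functions of $[2M+uM,\,N-uN]$. These intervals have length at least $N/2$. So each gradient is $O(1/\sqrt{N|z-e|})$, where $e$ is the nearer endpoint. Both endpoints move at speed at least $M$, so averaging as above gives $\lambda=O(1/\sqrt{NM})$. Since $\Phi(3M)=0$, we get $\Phi(K)\le3M\lambda$.
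\end{proof}

\section{Amplitude Estimation}\label{sec:amp}

Following \cite{ar}, suppose we can call a unitary $A$ and its inverse, where
\[
A|0^n\rangle|0\rangle=a|\phi\rangle|0\rangle+\sqrt{1-a^2}\,|\tilde\phi\rangle|1\rangle
\]
and $0<a<1$. We want $\hat a$ with $|\hat a-a|<\eps a$, except with probability $\delta$. The integrality used in Section \ref{sec:exact} is now absent, and the sharp constant holds with no upper limit on $L$.

\begin{theorem}\label{thm:amp}
For every $\gamma>0$ and $\eps\le1/20$, there is a QFT-free algorithm for this problem whose expected number of calls is at most
\[
\left(\tfrac12\sqrt{1-a^2}+\gamma\right)\frac L{a\eps}+O_\gamma\left(\frac{1/\eps+L}a\right).
\]
With Grover iterations alone, the same holds with $\frac23$ in place of $\frac12$. Conversely, for each $a\le1/\sqrt2$, every algorithm needs $(\frac12-o(1))\sqrt{1-a^2}\,L/(a\eps)$ calls in expectation on some $A$ with amplitude $a$, as $\eps,\delta\to0$.
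\end{theorem}

\begin{proof}
The proof of Theorem \ref{thm:main} uses only the rotation in the Grover plane. So it applies with $|\psi\rangle=A|0^{n+1}\rangle$, with $a^2$ in place of $K/N$, and with an outcome counted as marked when its last qubit is $0$. It suffices to estimate $a^2$ with relative error $2\eps-\eps^2$. Each query becomes at most two calls, because a phase shift merges with the preceding reflection about $|\psi\rangle$, and the last reflection in (\ref{eq:ylc}) can be dropped. The two factors of $2$ cancel.

For the lower bound, let $A$ act on the last qubit as $\left(\begin{smallmatrix}\alpha&-\beta\\ \beta&\alpha\end{smallmatrix}\right)$, where $\alpha=\pm\sqrt p$ and $\beta=\pm\sqrt{1-p}$ have independent random signs. The probability of any outcome reached within $q$ calls is a polynomial of degree at most $2q$ in $(\alpha,\beta)$. Averaging over the signs leaves a polynomial of degree at most $q$ in $p$. An accurate $\hat a$ estimates $a^2$ with relative error less than $2\eps+\eps^2$.

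Substitute $p=k/N$ and $K=Na^2$; neither lemma of Section \ref{sec:lower} requires $K$ to be an integer. The derivation of (\ref{eq:low}) now applies with $d=q$ in place of $2q$, and $2\eps+\eps^2$ in place of $\eps$. (At $k=N$, the bound $P\le\delta$ holds by continuity.) Letting $N\to\infty$ removes the first term of the minimum, and the factors of $2$ cancel once more.
\end{proof}

\section{Open Problems}\label{sec:open}

Do the phase shifts help at all? For Grover iterations alone, we have only placed the best constant between $1/2$ and $2/3$. Evenly spaced probes were chosen because they are easy to analyze, and one could also use probes whose outcome is random even when the guess is right.

Can a counter with one-bit measurements achieve the constant $1/2$ with probability $1-\delta$, rather than in expectation? Ours has to start over when a guess is rejected.

Finally, what is the leading constant when $L$ is comparable to $\eps K$? There the spacing of the integers matters, and (\ref{eq:order}) gives only the order.

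\begin{thebibliography}{99}\small
\bibitem{ar} S. Aaronson and P. Rall. Quantum approximate counting, simplified. SOSA 2020. arXiv:1908.10846.
\bibitem{agk} A. Ambainis, A. Gily\'en, and M. Kokainis. Tight bounds for hybrid quantum-classical query algorithms. arXiv:2610.06803, 2026.
\bibitem{agn} J. van Apeldoorn, S. Gribling, and H. Nieuwboer. Basic quantum subroutines: finding multiple marked elements and summing numbers. {\em Quantum}, 2024. arXiv:2302.10244.
\bibitem{bbcmw} R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf. Quantum lower bounds by polynomials. {\em J. ACM} 48(4), 2001.
\bibitem{berry} D. W. Berry et al. Analyzing prospects for quantum advantage in topological data analysis. arXiv:2209.13581, 2022.
\bibitem{bbht} M. Boyer, G. Brassard, P. H\o yer, and A. Tapp. Tight bounds on quantum searching. {\em Fortschr. Phys.} 46, 1998.
\bibitem{bhmt} G. Brassard, P. H\o yer, M. Mosca, and A. Tapp. Quantum amplitude amplification and estimation. {\em Contemp. Math.} 305, 2002.
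\bibitem{bcwz} H. Buhrman, R. Cleve, R. de Wolf, and C. Zalka. Bounds for small-error and zero-error quantum algorithms. FOCS 1999.
\bibitem{chernoff} H. Chernoff. Sequential design of experiments. {\em Ann. Math. Statist.} 30, 1959.
\bibitem{cr} D. Coppersmith and T. J. Rivlin. The growth of polynomials bounded at equally spaced points. {\em SIAM J. Math. Anal.} 23, 1992.
\bibitem{ek} J. Erle and B. Koczor. Optimal and practical amplitude estimation at any depth. arXiv:2608.24434, 2026.
\bibitem{fhiz} S. Fukuzawa, C. Ho, S. Irani, and J. Zion. Modified iterative quantum amplitude estimation is asymptotically optimal. arXiv:2208.14612, 2022.
\bibitem{gslw} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe. Quantum singular value transformation and beyond. STOC 2019. arXiv:1806.01838.
\bibitem{gw} M. de Graaf and R. de Wolf. On quantum versions of the Yao principle. STACS 2002.
\bibitem{grinko} D. Grinko, J. Gacon, C. Zoufal, and S. Woerner. Iterative quantum amplitude estimation. {\em npj Quantum Inf.} 7, 2021.
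\bibitem{hamoudi} Y. Hamoudi. Quantum sub-Gaussian mean estimator. ESA 2021.
\bibitem{ih} H. Imai and M. Hayashi. Fourier analytic approach to phase estimation in quantum systems. {\em New J. Phys.} 11, 2009.
\bibitem{kls} J. Kahn, N. Linial, and A. Samorodnitsky. Inclusion-exclusion: exact and approximate. {\em Combinatorica} 16, 1996.
\bibitem{kb} K. Kristjuhan and D. W. Berry. Quantum phase estimation with optimal confidence interval using three control qubits. arXiv:2601.16474, 2026.
\bibitem{lc} G. H. Low and I. L. Chuang. Optimal Hamiltonian simulation by quantum signal processing. {\em Phys. Rev. Lett.} 118, 2017.
\bibitem{mw} N. S. Mande and R. de Wolf. Tight bounds for quantum phase estimation and related problems. ESA 2023.
\bibitem{nw} A. Nayak and F. Wu. The quantum query complexity of approximating the median and related statistics. STOC 1999.
\bibitem{rf} P. Rall and B. Fuller. Amplitude estimation from quantum signal processing. {\em Quantum} 7, 2023.
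\bibitem{rz} A. Roux and T. Zastawniak. Accelerated quantum amplitude estimation without QFT. arXiv:2407.16795, 2024.
\bibitem{vo} R. Venkateswaran and R. O'Donnell. Quantum approximate counting with nonadaptive Grover iterations. arXiv:2010.04370, 2020.
\bibitem{widom} H. Widom. Extremal polynomials associated with a system of curves in the complex plane. {\em Adv. Math.} 3, 1969.
\bibitem{ylc} T. J. Yoder, G. H. Low, and I. L. Chuang. Fixed-point quantum search with an optimal number of queries. {\em Phys. Rev. Lett.} 113, 210501, 2014.
\end{thebibliography}

\end{document}
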